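# Minimax entropy production for quantum processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy production (EP) of a device that implements a quantum channel depends on its input. We determine the smallest worst-case EP that a designer can guarantee. For classical maps, the minimax value of the input-dependent part of EP, the mismatch cost, was recently shown to be $\max_p H(X|Y)$. We extend this result to every finite-dimensional quantum channel and every compact set of inputs, including inputs entangled with a memory. We then obtain a single-letter formula for the minimax *total* EP in the limit of many uses, optimized over all finite heat baths and interactions. Against unrestricted inputs it equals the entanglement-assisted capacity of the complementary channel. Two features of the classical solution fail: entanglement between uses can double the cost per use, and the total EP can be almost twice the minimax mismatch cost. When all pure inputs are allowed, neither factor can exceed two. Finally, for Lindblad dynamics the short-time cost is set by the largest variance of the jump operators.

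---

*Introduction—* Let a physical process carry a finite-dimensional quantum system $A$ to an output $B$ through a channel $\mathcal N$. The user may keep a memory $M$ that is correlated with $A$ and that the process does not touch. On an input state $\varrho$ of $AM$, the entropy production (EP) is

$$
\Sigma(\varrho)=c(\varrho)+\operatorname{tr}F\varrho_A,\qquad c(\varrho):=S(BM)-S(AM). \tag{1}
$$

Here $S$ is the von Neumann entropy in nats and $k_BT=1$. The Hermitian operator $F$ gives the expected heat released to the bath. The channel fixes $c$, while $F$ depends on how the device is built.

A designer who does not know the input would like to minimize the worst case of Eq. (1). Yousef, Ansbacher, and Wolpert [1] solved this problem for a classical stochastic map $G$ from $X$ to $Y$. They found that the input-dependent part of EP has the minimax value

$$
F_G^*=\max_p H_p(X|Y). \tag{2}
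$$

They set the remaining part aside, because a quasistatic classical device can remove it.

For quantum channels both steps need new arguments. Inputs can be superposed and entangled, and the heat cannot be chosen freely without disturbing the channel. We first generalize Eq. (2). We then find the minimax total EP per use, with a lower bound for every implementation and a construction that attains it.

*Mismatch cost—* The dependence of EP on the input was characterized for classical processes in Ref. [2] and for quantum processes in Refs. [3,4]. Fix an isometry $V:A\to BE$ that dilates $\mathcal N$. For a state $\rho$ of $A$, write $\rho_B=\mathcal N(\rho)$ and $\rho_E=\mathcal N^c(\rho)$ for the marginals of $V\rho V^\dagger$. The map $\mathcal N^c$ is the complementary channel. The entropy drop

$$
g(\rho):=S(\rho)-S(\rho_B)=S(E|B)
$$

is concave in $\rho$. The residual EP and the mismatch cost (MMC) are

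$$
R_F:=\min_\rho[\operatorname{tr}F\rho-g(\rho)],\qquad 
\mathrm{MMC}_F(\varrho):=\Sigma(\varrho)-R_F. \tag{3}
$$

A state attaining $R_F$ is called a prior. Every full-rank $\sigma$ is a prior, with zero residual, of $F_\sigma:=-\log\sigma+\mathcal N^\dagger(\log\sigma_B)$. Indeed,

$$
\operatorname{tr}F_\sigma\rho-g(\rho)=D(\rho\|\sigma)-D(\rho_B\|\sigma_B)\ge0. \tag{4}
$$

For a set $\mathcal S$ of allowed inputs, the minimax mismatch cost is

$$
\Lambda(\mathcal S):=\inf_F\sup_{\varrho\in\mathcal S}\mathrm{MMC}_F(\varrho). \tag{5}
$$

Kolchinsky and Wolpert [4] proposed the minimax of Eq. (4) as a measure of the logical irreversibility of a channel, and observed that it bounds the worst-case EP from below.

Not every $F$ allowed by the second law can be realized. Aksak and Turgut [5] showed that the heat operator of an exact implementation lies in the span of products of Kraus operators and obeys further constraints. Bedingham and Maroney [6] showed that quantum operations generally cost more heat than the Landauer bound. For many uses and degenerate Hamiltonians, Faist, Berta, and Brandão [7] identified $\max_\rho g(\rho)$ as the best input-independent work cost. Faist [8] attained the input-dependent Landauer cost, at the price of dephasing the process. These works do not determine the minimax EP.

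We therefore also optimize over physical devices, in the standard model of Refs. [9,10]. We take $|A|\le|B|$, enlarging $B$ if necessary. An *implementation* of $n$ uses consists of a finite bath $W$ in a Gibbs state $\tau$ and an isometry $U:A^nW\to B^nW$, which is unitary if $|A|=|B|$. It may act jointly on all $n$ inputs. Its heat is the mean increase of the bath energy $-\log\tau$. Its EP is Eq. (1), evaluated with the channel $\tilde{\mathcal N}$ that it actually produces. We define

$$
\Sigma_n(\epsilon):=\inf_{\frac12\|\tilde{\mathcal N}-\mathcal N^{\otimes n}\|_\diamond\le\epsilon}\ \sup_{\varrho\ \text{allowed}}\Sigma(\varrho), \tag{6}
$$

where the infimum is over implementations.

*One use of a channel—* Let $\mathcal S$ be a compact set of states on a finite-dimensional system $AM$, and let $\mathcal K$ be the convex hull of their marginals on $A$. For $\rho\in\mathcal K$, define

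$$
u_{\mathcal S}(\rho):=\max\Big\{\sum_x\mu_x c(\varrho_x):\ \sum_x\mu_x(\varrho_x)_A=\rho\Big\}, \tag{7}
$$

where $\{\mu_x,\varrho_x\}$ ranges over finite ensembles in $\mathcal S$. We show in Supplemental Material Sec. SI that

$$
\Lambda(\mathcal S)=\max_{\rho\in\mathcal K}[u_{\mathcal S}(\rho)+g(\rho)]
=\max_{\{\mu_x,\varrho_x\}}[I(XM;A)-I(XM;B)], \tag{8}
$$

where $X$ holds the label $x$. The infimum in Eq. (5) is unchanged if $F$ is restricted to the operators $F_\sigma$.

Thus the minimax mismatch cost is the largest amount of information about the user's records that the channel can destroy. Equation (8) is a counterpart of the redundancy-capacity theorem [11]. Without a memory, the last bracket is the entropic disturbance of the ensemble [12].

Three cases are of particular interest; they are derived in Sec. SV. For a classical map with basis-state inputs, Eq. (8) reduces to Eq. (2). If every state of $A$ is allowed and there is no memory, it evaluates the irreversibility measure of Ref. [4]:

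$$
\Lambda=\max_\rho[S(\rho)-S(\rho_B)+E_{\rm as}(V\rho V^\dagger)]. \tag{9}
$$

Here $E_{\rm as}$ is the entanglement of assistance [13], the largest mean entanglement entropy over pure-state decompositions. If every state of $AM$ is allowed and $|M|\ge|A|$, then

$$
\Lambda=\mathcal C:=\max_\rho[S(\rho)+S(\rho_E)-S(\rho_B)]. \tag{10}
$$

This is the entanglement-assisted classical capacity [14] of the complementary channel.

*Many uses and the total entropy production—* We consider two kinds of user. Each is described by a convex set $\mathcal K$ and a concave function $u$ on it.

- A *product user* supplies any input $\varrho_1\otimes\cdots\otimes\varrho_n$ with each $\varrho_i\in\mathcal S$. Here $u=u_{\mathcal S}$. Allowing mixtures of such inputs changes nothing, since EP is convex in the input.
- An *entangled user* with memory rate $m\in[0,\infty]$ supplies any state of $A^nM$ with $\log|M|\le nm$. Here $\mathcal K$ contains all states and

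$$
u(\rho)=\min\{S(\rho_B)+m,\ S(\rho_E)\}. \tag{11}
$$

Let $\Lambda_n$ be the minimax mismatch cost of $\mathcal N^{\otimes n}$. For either kind of user, Sec. SII shows that

$$
\Lambda^*:=\lim_{n\to\infty}\frac{\Lambda_n}{n}=\max_{\rho\in\mathcal K}[u(\rho)+g(\rho)]. \tag{12}
$$

Our main result is that the minimax total EP per use is

$$
\boxed{\ \Sigma^*=\max_{\rho\in\mathcal K}\ \max_{\rho':\ \rho'_E=\rho_E}\ [\,u(\rho)+g(\rho')\,]\ } \tag{13}
$$

where $\rho'$ ranges over all states of $A$ with the same environment output as $\rho$. Precisely, for every channel and every $0<\epsilon<1$,

$$
\Sigma^*-O(\sqrt\epsilon)\le\liminf_{n\to\infty}\frac{\Sigma_n(\epsilon)}n\le\limsup_{n\to\infty}\frac{\Sigma_n(\epsilon)}n\le\Sigma^*. \tag{14}
$$

For product users the lower bound already holds for one use: $\lim_{\epsilon\to0}\Sigma_1(\epsilon)\ge\Sigma^*$. The proofs are in Secs. SIII and SIV.

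The second state in Eq. (13) has a simple origin. The heat is recorded in the bath, so it can reveal no more about the input than $E$ does. Inputs with the same $\rho_E$ must release the same heat, and that heat must cover the largest Landauer cost among them. The construction in Sec. SIV shows that this is asymptotically the only obstruction.

For classical maps with classical inputs, $\Sigma^*=\Lambda^*=F_G^*$, in agreement with Ref. [1]. For unrestricted users ($m=\infty$), $u$ depends only on $\rho_E$, so $\Sigma^*=\Lambda^*=\mathcal C$. More generally, every user who can prepare all pure states of each input satisfies

$$
\tfrac12\mathcal C\le\Lambda^*\le\Sigma^*\le\mathcal C. \tag{15}
$$

Two examples show that the factor of two is sharp. First, let a $k$-level input be replaced by an erasure flag with probability $p\le1/2$. For memoryless users with arbitrary inputs,

$$
\Sigma^*=\Lambda^*=
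\begin{cases}
p\log k&\text{(product users)},\\
2p\log k&\text{(entangled users)}.
\end{cases} \tag{16}
$$

Entanglement between uses doubles the cost, whereas the classical minimax value is additive [1].

Second, let a control qubit select between erasing and copying a $k$-level register:

$$
V|0,e\rangle=|0\rangle_B|e\rangle_E,\qquad V|1,e\rangle=|e\rangle_B|e\rangle_E,\qquad e=1,\dots,k. \tag{17}
$$

For memoryless users with arbitrary inputs, product or entangled,

$$
\Lambda^*\le\log2k,\qquad \Sigma^*=2\log k. \tag{18}
$$

For $k\ge3$, therefore, no device combines a minimax prior with vanishing residual EP. The minimax EP even exceeds $\log|A|$, which caps Eq. (2).

*Continuous time—* Let $\mathcal N=e^{t\mathcal L}$ for a Lindblad generator with jump operators $L_a$, and define their total variance

$$
v(\rho):=\sum_a\big[\operatorname{tr}L_a^\dagger L_a\rho-|\operatorname{tr}L_a\rho|^2\big]. \tag{19}
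$$

We show in Sec. SVI that

$$
\lim_{t\to0^+}\frac{\Lambda^*}{t\log(1/t)}=\lim_{t\to0^+}\frac{\Sigma^*}{t\log(1/t)}=\max v. \tag{20}
$$

The maximum is over basis states for classical users, over pure states for memoryless product users, and over all states for entangled users.

For classical jumps $\sqrt{K_{yx}}\,|y\rangle\langle x|$ with $y\ne x$, the variance in state $x$ is its escape rate. This recovers the short-time law of Ref. [1]. For a qubit whose jump operators are $\sqrt\kappa$ times the three Pauli matrices, the coefficient is $2\kappa$ for memoryless product users and $3\kappa$ for entangled users.

*Discussion—* Equation (8) gives the minimax mismatch cost of any finite-dimensional channel, and Eq. (13) gives the worst-case EP that a physical device can achieve per use. They agree for classical processes and for users with unrestricted quantum memory. In between they can differ, because a device must release the same heat on inputs that its environment cannot distinguish.

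The attainability of Eq. (13) is asymptotic, with no limit on the size of the bath or the duration of the protocol. For the total EP of a single use we have proved only a lower bound. Its exact value, and the corrections due to finite time or a bounded bath, remain to be determined.

---

# Supplemental Material

We write $\pi$ for a maximally mixed state, $h$ for the binary entropy, and $d=|B|\ge|A|$. For an input $\varrho$ of $A^nM$, we write $\bar\rho=\frac1n\sum_i\varrho_{A_i}$ for its average marginal. Operator norms are denoted by $\|\cdot\|$.

## SI. The minimax mismatch cost of one use

Let $\Omega$ be the convex hull of the pairs $(\varrho_A,c(\varrho))$ with $\varrho\in\mathcal S$. It is compact, and $u_{\mathcal S}(\rho)$ is the largest $z$ with $(\rho,z)\in\Omega$. Hence $u_{\mathcal S}$ is concave and upper semicontinuous.

Take any ensemble with average marginal $\rho$. Since $R_F\le\operatorname{tr}F\rho-g(\rho)$, every $F$ satisfies

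$$
\sup_{\varrho\in\mathcal S}\mathrm{MMC}_F(\varrho)\ge\sum_x\mu_xc(\varrho_x)+\operatorname{tr}F\rho-R_F\ge\sum_x\mu_xc(\varrho_x)+g(\rho). \tag{S1}
$$

The right side equals $I(XM;A)-I(XM;B)$, as one sees by expanding the entropies. This proves the lower bound in Eq. (8) and the equality of its two expressions.

For the upper bound, fix $0<\delta<1$. Let $(\rho_*,z_*)$ maximize

$$
z+\frac{g((1-\delta)\rho+\delta\pi)}{1-\delta}
$$

over $\Omega$, and set $\sigma=(1-\delta)\rho_*+\delta\pi$. This state has full rank, so every output of $\mathcal N$ is supported on the support of $\sigma_B$. Thus $g$ is differentiable at $\sigma$, with gradient $F_\sigma$ along traceless directions.

The derivative of the objective toward $(\varrho_A,c(\varrho))$ cannot be positive. Since $R_{F_\sigma}=0$, this gives

$$
\mathrm{MMC}_{F_\sigma}(\varrho)=c(\varrho)+\operatorname{tr}F_\sigma\varrho_A\le z_*+\operatorname{tr}F_\sigma\rho_*\qquad(\varrho\in\mathcal S). \tag{S2}
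$$

By Eq. (4),

$$
g(\sigma)=\operatorname{tr}F_\sigma\sigma\ge(1-\delta)\operatorname{tr}F_\sigma\rho_*+\delta g(\pi).
$$

The right side of Eq. (S2) is therefore at most $z_*+[g(\sigma)-\delta g(\pi)]/(1-\delta)$. By uniform continuity of $g$, this is at most $\max_{\mathcal K}(u_{\mathcal S}+g)+o(1)$ as $\delta\to0$. This proves Eq. (8), using only operators of the form $F_\sigma$.

## SII. The two kinds of user and the many-use mismatch cost

We use two properties of both kinds of user.

**(i)** Every allowed input has $\bar\rho\in\mathcal K$ and $c(\varrho)\le nu(\bar\rho)$.

**(ii)** For each $\rho\in\mathcal K$ there is an ensemble of allowed inputs whose average marginal on $A^n$ is $\rho^{\otimes n}$ and whose mean value of $c$ is at least $nu(\rho)-o(n)$. For product users the $o(n)$ term is absent.

For product users, (i) follows from additivity of $c$ and concavity of $u_{\mathcal S}$. For (ii), take $n$ independent copies of an optimal ensemble in Eq. (7).

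For entangled users, subadditivity gives $c(\varrho)\le S(B^n)+nm$. The Araki–Lieb inequality gives

$$
c(\varrho)=S(B^nM)-S(B^nE^nM)\le S(E^n). \tag{S3}
$$

Since $S(B^n)\le nS(\bar\rho_B)$ and $S(E^n)\le nS(\bar\rho_E)$, property (i) follows.

For (ii) with $m=\infty$, use a purification of $\rho^{\otimes n}$. For finite $m$, we use the theorem of Ref. [15]: for every bipartite state $\omega$, $E_{\rm as}(\omega^{\otimes l})/l$ converges to the smaller of its two marginal entropies. Apply it to

$$
\omega=(V\rho V^\dagger)^{\otimes k}\otimes\pi_{M_k},\qquad |M_k|=\lfloor e^{km}\rfloor,
$$

across the cut $B^kM_k:E^k$. Every vector in a decomposition of $\omega^{\otimes l}$ is the image under $V^{\otimes kl}$ of an allowed pure input, and its entanglement entropy is $c$. We obtain a mean value of at least $l[ku(\rho)-\log2]-o(l)$.

Take $l=\lfloor n/k\rfloor$ and fill the remaining inputs with the eigenensemble of $\rho$, which contributes $c\ge0$. Letting $n\to\infty$ and then $k\to\infty$ proves (ii).

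We next record a duality. Let $\mathcal M$ be either the identity channel or $\mathcal N^c$. Then

$$
\inf_\Theta\Big\{\max_{\rho\in\mathcal K}[u(\rho)+\operatorname{tr}\Theta\mathcal M(\rho)]+\max_{\rho'}[g(\rho')-\operatorname{tr}\Theta\mathcal M(\rho')]\Big\}
=\max_{\mathcal M(\rho)=\mathcal M(\rho')}[u(\rho)+g(\rho')], \tag{S4}
$$

where $\Theta$ is Hermitian. The objective is affine in $\Theta$. It is concave and upper semicontinuous in $(\rho,\rho')$, which ranges over a compact convex set. Sion's theorem [16] therefore exchanges the two optimizations, and the infimum over $\Theta$ then enforces the constraint.

To prove Eq. (12), note that Eq. (S1) and property (ii) give $\Lambda_n\ge n[u(\rho)+g(\rho)]-o(n)$. Conversely, take the heat operator $\sum_iF_i$, with the same $F$ on each input. Its residual is $nR_F$, because strong subadditivity and concavity give $S(E^n|B^n)\le ng(\bar\rho)$. By (i),

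$$
\Lambda_n/n\le\max_{\rho\in\mathcal K}[u(\rho)+\operatorname{tr}F\rho]-R_F.
$$

Equation (S4), with $\mathcal M$ the identity, completes the proof.

## SIII. A lower bound for every implementation

Consider an implementation with error at most $\epsilon$, and write $\tau=\sum_a\tau_a|a\rangle\langle a|$. For $j=(a,b)$, define

$$
K_j=\sqrt{\tau_a}\,\langle b|U|a\rangle,\qquad q_j=\log(\tau_a/\tau_b).
$$

The $K_j$ are Kraus operators of $\tilde{\mathcal N}$. On a state $\varrho$ of $A^n$, the heat $Q(\varrho)$ is the mean of $q_j$ under $p_\varrho(j)=\operatorname{tr}K_j\varrho K_j^\dagger$. Moreover,

$$
\sum_je^{-q_j}K_jK_j^\dagger=\sum_b\tau_b\langle b|UU^\dagger|b\rangle\le1. \tag{S5}
$$

We first derive an inequality of Jarzynski type [17]. For real numbers $r_j$,

$$
\sum_je^{-r_j}K_jK_j^\dagger\le\kappa
\quad\Longrightarrow\quad
\sum_jp_\varrho(j)r_j\ge S(\varrho)-S(\tilde{\mathcal N}\varrho)-\log\kappa. \tag{S6}
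$$

Let $\lambda_x,|x\rangle$ and $\nu_y,|y\rangle$ be the eigenvalues and eigenvectors of $\varrho$ and $\tilde{\mathcal N}\varrho$. The distribution $\lambda_x|\langle y|K_j|x\rangle|^2$ has marginals $\lambda$, $p_\varrho$, and $\nu$. Under it, the mean of $e^{-r_j}\nu_y/\lambda_x$ is at most

$$
\sum_{y,j}\nu_ye^{-r_j}\langle y|K_jK_j^\dagger|y\rangle\le\kappa.
$$

Jensen's inequality gives Eq. (S6).

The values $q_j$ can be arbitrarily large, so we truncate them before comparing two inputs. Set $\ell=\log(d^n/\sqrt\epsilon)$, and let $r_j$ be $q_j$ clipped to $[-\ell,\ell]$. Then

$$
e^{-r_j}\le e^{-q_j}+e^{-\ell},\qquad r_j\le q_j+e^{-q_j-\ell}.
$$

Since $\|\tilde{\mathcal N}(1)\|\le d^n$, the first inequality and Eq. (S5) show that Eq. (S6) applies with $\kappa=1+\sqrt\epsilon$. The trace of Eq. (S5) gives $\sum_jp_\varrho(j)e^{-q_j}\le d^n$. The second inequality therefore yields

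$$
Q(\varrho)\ge\sum_jp_\varrho(j)r_j-\sqrt\epsilon. \tag{S7}
$$

Now suppose $\rho_E=\rho'_E$. By the continuity theorem of Ref. [18], $\tilde{\mathcal N}$ and $\mathcal N^{\otimes n}$ have dilations into a common environment that differ by at most $\sqrt{2\epsilon}$ in operator norm. The label $j$ can be obtained by measuring the environment of any dilation of $\tilde{\mathcal N}$. Any dilation of $\mathcal N^{\otimes n}$ gives the same environment state on $\rho^{\otimes n}$ and $\rho'^{\otimes n}$.

Hence the two distributions of $j$ differ by at most $2\sqrt{2\epsilon}$ in total variation, and the two means of $r_j$ differ by at most $4\ell\sqrt{2\epsilon}$. Applying Eq. (S7) to $\rho^{\otimes n}$ and Eq. (S6) to $\rho'^{\otimes n}$ gives

$$
Q(\rho^{\otimes n})\ge nS(\rho')-S(\tilde{\mathcal N}(\rho'^{\otimes n}))-2\sqrt\epsilon-4\ell\sqrt{2\epsilon}. \tag{S8}
$$

It remains to replace $\tilde{\mathcal N}$ by $\mathcal N^{\otimes n}$ in the entropies. By continuity of conditional entropy [19], this changes $S(B^n|M)$, and hence $c$, by at most

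$$
\zeta=2\epsilon n\log d+(1+\epsilon)\,h\!\left(\frac{\epsilon}{1+\epsilon}\right), \tag{S9}
$$

whatever the size of $M$.

Average the EP over the ensemble in property (ii). Heat is linear in the input, so its average is $Q(\rho^{\otimes n})$. We obtain

$$
\Sigma_n(\epsilon)\ge n[u(\rho)+g(\rho')]-o(n)-2\zeta-2\sqrt\epsilon-4\ell\sqrt{2\epsilon}. \tag{S10}
$$

Choosing an optimal pair in Eq. (13) proves the lower bound in Eq. (14). For product users there is no $o(n)$ term. Taking $n=1$ and $\epsilon\to0$ then proves the one-use bound.

## SIV. An implementation that attains the bound

Let $\Theta$ be a Hermitian operator on $E$ satisfying

$$
g(\rho)\le\operatorname{tr}\Theta\rho_E\qquad\text{for all }\rho. \tag{S11}
$$

Fix $\delta>0$. For all large $n$, we construct an implementation whose error is exponentially small in $n$ and whose heat obeys

$$
Q(\varrho)\le n\operatorname{tr}\Theta\bar\rho_E+3n\delta\qquad\text{for all }\varrho. \tag{S12}
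$$

This suffices. Equation (S9) and property (i) then bound the EP per use by

$$
\max_{\rho\in\mathcal K}[u(\rho)+\operatorname{tr}\Theta\rho_E]+3\delta+o(1).
$$

In Eq. (S4) with $\mathcal M=\mathcal N^c$, adding a constant to $\Theta$ leaves the objective unchanged. We may therefore set the second maximum to zero, which gives Eq. (S11). Optimizing $\Theta$ and letting $\delta\to0$ proves the upper bound in Eq. (14).

The construction has three steps. The first adapts the universal typical projection of Ref. [7]. The second is a form of state merging and conditional erasure [20]. The third uses the stepwise bath of Ref. [10]. As in Ref. [8], the heat varies with the input. Here it is controlled by a measurement of $E^n$ alone, which does not disturb the channel.

Below, "poly" denotes a polynomial in $n$. All constants depend only on $\mathcal N$, $\Theta$, and $\delta$.

**Step 1: a typical part of the dilation.** Let $P_\theta$ be the spectral projectors of $\sum_i\Theta_i$ on $E^n$. There are polynomially many, and $|\theta|\le n\|\Theta\|$.

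Let $\Pi_\lambda$ and $\Pi_\nu$ be the isotypic projectors of the permutation group on $A^n$ and $B^n$. They are labeled by polynomially many partitions of $n$. Write $s_\lambda$ for the Shannon entropy of $\lambda/n$, and $d_\lambda$ for the dimension of the corresponding irreducible representation. We use the standard bounds [21]

$$
\operatorname{tr}\Pi_\lambda\le\mathrm{poly}\;e^{ns_\lambda},\qquad
d_\lambda\ge\frac{e^{ns_\lambda}}{\mathrm{poly}},\qquad
\operatorname{tr}\Pi_\lambda\sigma^{\otimes n}\le\mathrm{poly}\;e^{-nD(\lambda/n\,\|\operatorname{spec}\sigma)}, \tag{S13}
$$

with the spectrum in decreasing order. We also use the postselection bound [22]: every permutation-invariant state of $A^n$ is at most $\mathrm{poly}\int\sigma^{\otimes n}d\sigma$ for a fixed probability measure $d\sigma$.

Define

$$
V_{\lambda\nu\theta}=(\Pi_\nu\otimes P_\theta)V^{\otimes n}\Pi_\lambda.
$$

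These operators sum to $V^{\otimes n}$. Call a triple *good* if $s_\lambda-s_\nu\le\theta/n+\delta$. Let $\tilde V_\theta$ be the sum over good triples with a given $\theta$, and set $\tilde V=\sum_\theta\tilde V_\theta$.

Consider a bad triple and any state $\sigma$. By Eq. (S11), at least one of the following holds:

$$
s_\lambda>S(\sigma)+\tfrac\delta3,\qquad
s_\nu<S(\sigma_B)-\tfrac\delta3,\qquad
\theta/n<\operatorname{tr}\Theta\sigma_E-\tfrac\delta3. \tag{S14}
$$

Put $\Delta=V_{\lambda\nu\theta}^\dagger V_{\lambda\nu\theta}$. Since $\Pi_\lambda$ commutes with $\sigma^{\otimes n}$,

$$
\operatorname{tr}\Delta\sigma^{\otimes n}\le\min\{\operatorname{tr}\Pi_\lambda\sigma^{\otimes n},\ \operatorname{tr}\Pi_\nu\sigma_B^{\otimes n},\ \operatorname{tr}P_\theta\sigma_E^{\otimes n}\}.
$$

The minimum is exponentially small, uniformly in $\sigma$ and in the triple. In the first two cases of Eq. (S14), this follows from Eq. (S13), Pinsker's inequality, and uniform continuity of entropy. In the third it follows from Hoeffding's inequality.

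The operator $\Delta$ is permutation invariant. Applying the postselection bound to the normalized projector onto its top eigenspace shows that $\|\Delta\|$ is exponentially small. Summing over the bad triples shows that $\|\tilde V-V^{\otimes n}\|$ is exponentially small.

For a good triple, $\operatorname{tr}_{E^n}V_{\lambda\nu\theta}V_{\lambda\nu\theta}^\dagger$ is positive, permutation invariant, and supported on $\Pi_\nu$. Each nonzero eigenvalue therefore has multiplicity at least $d_\nu$. Its trace is at most $\operatorname{tr}\Pi_\lambda$, so its norm is at most $\mathrm{poly}\;e^{\theta+n\delta}$.

Choose an orthonormal basis $|\theta,j\rangle$ of the range of each $P_\theta$, and put $K_{\theta j}=\langle\theta,j|\tilde V_\theta$. The inequality $(\sum_{i=1}^rO_i)(\sum_{i=1}^rO_i)^\dagger\le r\sum_iO_iO_i^\dagger$ gives

$$
\Big\|\sum_jK_{\theta j}K_{\theta j}^\dagger\Big\|=\|\operatorname{tr}_{E^n}\tilde V_\theta\tilde V_\theta^\dagger\|\le\mathrm{poly}\;e^{\theta+n\delta}. \tag{S15}
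$$

Write $T_\theta=\sum_jK_{\theta j}^\dagger K_{\theta j}$. Their sum $T=\tilde V^\dagger\tilde V$ is exponentially close to the identity.

**Step 2: compressing the environment.** Introduce an ancilla $J$ and a register $Z=Z_\perp\oplus\bigoplus_\theta Z_\theta$, with

$$
|J|=|Z_\perp|=\lceil e^{n\|\Theta\|}\rceil,\qquad |Z_\theta|=\lceil|J|e^{\theta+2n\delta}\rceil\le2|J|e^{\theta+2n\delta}. \tag{S16}
$$

Let $\Gamma_{\theta j}:J\to Z_\theta$ be independent matrices whose entries are independent and uniform on $\{\pm1,\pm i\}/\sqrt{|Z_\theta|}$. Denote the finite random seed by $\xi$, and set

$$
Y_\xi=\sum_{\theta,j}K_{\theta j}\otimes\Gamma_{\theta j}:\ A^nJ\to B^nZ.
$$

For fixed $\theta$, pairing the entries gives $\mathbb E\,\Gamma_i^\dagger\Gamma_j=\delta_{ij}1$ and

$$
\mathbb E\,\Gamma_i^\dagger\Gamma_j\Gamma_k^\dagger\Gamma_l
=\Big(\delta_{ij}\delta_{kl}+\frac{|J|}{|Z_\theta|}\delta_{il}\delta_{jk}-\frac{\delta_{ij}\delta_{jk}\delta_{kl}}{|Z_\theta|}\Big)1. \tag{S17}
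$$

Because the $Z_\theta$ are orthogonal, $Y_\xi^\dagger Y_\xi$ is a sum over $\theta$ of independent terms with means $T_\theta\otimes1$. Drop the negative term in Eq. (S17) and suppress the identity on $J$. Then

$$
\begin{aligned}
\mathbb E(Y_\xi^\dagger Y_\xi-1)^2
&\le(T-1)^2+\sum_\theta\frac{|J|}{|Z_\theta|}\sum_{i,j}K_{\theta i}^\dagger K_{\theta j}K_{\theta j}^\dagger K_{\theta i}\\
&\le(T-1)^2+\mathrm{poly}\;e^{-n\delta}\,T,
\end{aligned} \tag{S18}
$$

by Eq. (S15). The right side is exponentially small.

Since $|B^nZ|\ge|A^nJ|$, there is a polar decomposition $Y_\xi=U_\xi|Y_\xi|$ with $U_\xi$ an isometry. It satisfies

$$
(Y_\xi-U_\xi)^\dagger(Y_\xi-U_\xi)=(|Y_\xi|-1)^2\le(Y_\xi^\dagger Y_\xi-1)^2. \tag{S19}
$$

Store the seed in a register $\Xi$, prepare $J\Xi$ in the maximally mixed state $\alpha$, and apply

$$
U_0=\sum_\xi U_\xi\otimes|\xi\rangle\langle\xi|.
$$

Purify the input and the ancillas. By Eqs. (S18) and (S19), replacing every $U_\xi$ by $Y_\xi$ changes the output vector by an exponentially small amount, uniformly in the input.

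With $Y_\xi$, the unnormalized state of $B^nM$ in sector $\theta$ is exactly $\sum_jK_{\theta j}\varrho K_{\theta j}^\dagger$, because $\mathbb E\operatorname{tr}\Gamma_{\theta i}\Gamma_{\theta j}^\dagger=|J|\delta_{ij}$. By Step 1, the joint state of $B^nM$ and the sector label under $U_0$ is therefore exponentially close to the one obtained by applying $V^{\otimes n}$ and measuring $\sum_i\Theta_i$. In particular, the channel has exponentially small diamond-norm error.

Let $\omega$ be the state of $Z\Xi$ that gives equal weight to all sectors, including $Z_\perp$, and is uniform within each. By Eq. (S16), the observable $-\log\omega-S(\alpha)$ is at most $\theta+2n\delta+O(\log n)$ on sector $\theta$, and is $O(\log n)$ on $Z_\perp$. If $\gamma$ is the output state of $Z\Xi$, it follows that

$$
-\operatorname{tr}\gamma\log\omega-S(\alpha)\le n\operatorname{tr}\Theta\bar\rho_E+2n\delta+O(\log n). \tag{S20}
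$$

**Step 3: a finite thermal bath.** We show that the left side of Eq. (S20) can be realized as heat, to any accuracy. Identify $J$ with $Z_\perp$, so that $\alpha$ is a state of $W_0=Z\Xi$. Since $|A|\le|B|$, $U_0$ extends to an isometry $A^nW_0\to B^nW_0$.

For $\eta>0$ and an integer $N$, define the full-rank states

$$
\alpha_\eta=(1-\eta)\alpha+\eta\omega,\qquad \omega_l=(1-l/N)\,\omega+(l/N)\,\alpha_\eta .
$$

Take the bath state $\tau=\omega_0\otimes\cdots\otimes\omega_N$, which is the Gibbs state of $-\log\tau$. Apply $U_0$ to the system and slot $N$. Then shift the slots cyclically, moving slot $N$ to slot $0$ and slot $l-1$ to slot $l$.

Let $\gamma_\eta$ be the final state of slot $0$. The heat is

$$
Q=-\operatorname{tr}\gamma_\eta\log\omega-S(\alpha_\eta)+\sum_{l=1}^ND(\omega_{l-1}\|\omega_l). \tag{S21}
$$

Adding the reversed relative entropies makes the sum telescope, so

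$$
\sum_{l=1}^ND(\omega_{l-1}\|\omega_l)\le\frac1N\operatorname{tr}[(\alpha_\eta-\omega)(\log\alpha_\eta-\log\omega)].
$$

Using $\alpha_\eta$ instead of $\alpha$ changes the channel and $\gamma$ by at most $\eta$, uniformly in the input. For each $n$, choose $\eta$ sufficiently small and then $N$ sufficiently large. The error stays exponentially small, and Eqs. (S20) and (S21) give Eq. (S12).

## SV. Special cases and examples

**Classical maps.** Take

$$
V|x\rangle=\sum_y\sqrt{G(y|x)}\,|y\rangle_B|x,y\rangle_E,
$$

and let $\mathcal S$ contain the basis states. For a distribution $p$, we have $u=H(Y|X)$ and $g=H(X)-H(Y)$. Their sum is $H(X|Y)$.

Any $\rho'$ with the same environment output has diagonal $p$. It therefore has output $Gp$ and entropy at most $H(X)$, so $g(\rho')\le g(p)$. Hence $\Sigma^*=\Lambda^*=F_G^*$.

**All inputs, with or without a memory.** Without a memory, $c=-g$ is convex, so pure ensembles are optimal in Eq. (7). For a pure input, $c$ is the entanglement entropy between $B$ and $E$. This proves Eq. (9).

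With any memory, Eq. (S3) and concavity give

$$
u(\rho)\le S(\rho_E). \tag{S22}
$$

A purification attains equality when $|M|\ge|A|$, which proves Eq. (10).

**The factor of two.** Taking $\rho'=\rho$ in Eq. (13) gives $\Lambda^*\le\Sigma^*$. By Eq. (S22),

$$
u(\rho)+g(\rho')\le S(\rho'_E)+g(\rho')\le\mathcal C
$$

whenever $\rho_E=\rho'_E$.

For the remaining inequality, Ref. [23] proves that $S(B)-E_{\rm as}\le I(B;M)/2$ when $M$ purifies $BE$. Since $I(B;M)+I(B;E)=2S(B)$, this says $E_{\rm as}\ge I(B;E)/2$. Thus

$$
g(\rho)+E_{\rm as}(V\rho V^\dagger)\ge\tfrac12[S(\rho)+S(\rho_E)-S(\rho_B)].
$$

A user who can prepare all pure inputs has $u\ge E_{\rm as}$. Maximizing over $\rho$ proves Eq. (15).

**Erasure.** Here

$$
S(\rho_B)=h(p)+(1-p)S(\rho),\qquad S(\rho_E)=h(p)+pS(\rho).
$$

Thus $g=pS(\rho)-h(p)$, and every pure input has $c=h(p)$. Equation (12) gives $p\log k$ for memoryless product users and $\min\{\log k+m,\ 2p\log k\}$ for entangled users. For $p>0$, $\rho_E$ determines $\rho$, so $\Sigma^*=\Lambda^*$. For $p=0$ both vanish. This proves Eq. (16).

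**Controlled erasure or copying.** Without a memory, $u\le S(\rho_B)$, so $\Lambda^*\le\max_\rho S(\rho)=\log2k$. Now take

$$
|\psi\rangle=\frac1{\sqrt k}\sum_e|1,e\rangle,\qquad \rho'=\frac1k\sum_e|0,e\rangle\langle0,e|.
$$

Both leave $E$ maximally mixed, and $u(\psi)=g(\rho')=\log k$. Hence $\Sigma^*\ge2\log k$. Conversely, $\mathcal C$ is a maximum of mutual informations with $E$, so $\Sigma^*\le\mathcal C\le2\log|E|=2\log k$. This proves Eq. (18).

## SVI. The short-time limit

Assume $|A|\ge2$, and let $\psi$ purify $\rho$ on $AM$ with $|M|=|A|$. Its output is $\psi+t(\mathcal L\otimes\mathrm{id})\psi+O(t^2)$. By first-order perturbation theory, the largest eigenvalue is $1-w$, where

$$
w=t\,v(\rho)+O(t^2)
$$

uniformly in $\rho$. The entropy of this output equals $S(\rho_E)$, and it lies between $h(w)$ and $h(w)+2w\log|A|$. Therefore

$$
S(\rho_E)=v(\rho)\,t\log(1/t)+O(t) \tag{S23}
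$$

uniformly in $\rho$.

The argument for Eq. (S6), applied to Kraus operators of $\mathcal N$ with $r_j=0$, gives

$$
g(\rho')\le\log\|\mathcal N(1)\|=O(t).
$$

For the product users considered, $\max u$ is the largest $S(\psi_E)$ over allowed pure inputs. For entangled users it is at most $\max_\rho S(\rho_E)$. In each case, Eq. (13) gives

$$
\Sigma^*\le(\max v)\,t\log(1/t)+O(t). \tag{S24}
$$

For the lower bound, fix $\eta>0$. For any fixed full-rank $\rho$, differentiability of the entropy gives $g(\rho)=O(t)$.

For product users, put weight $1-\eta$ on an allowed pure state that maximizes $v$, and spread the rest uniformly over the basis states. The average state has full rank, and $c\ge0$ on pure inputs. Equations (12) and (S23) give

$$
\Lambda^*\ge(1-\eta)(\max v)\,t\log(1/t)-O_\eta(t).
$$

For entangled users, choose a full-rank $\rho$ with $v(\rho)\ge(1-\eta)\max v$. As $t\to0$, we have $S(\rho_B)\to S(\rho)>0$ and $S(\rho_E)\to0$. Thus $u(\rho)=S(\rho_E)$ for small $t$, and the same lower bound holds.

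Letting $t\to0$ and then $\eta\to0$, and using $\Lambda^*\le\Sigma^*$ with Eq. (S24), proves Eq. (20).
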